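# Optimal Online Sparsification in Adaptive Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online sparsifier must keep or discard each stream element when it arrives. Kenneth-Mordoch and Sapir showed that online importance sampling withstands an adaptive adversary if it oversamples by roughly the dimension, and they asked whether this loss can be avoided. It was recently removed for $\ell_2$ subspace embeddings.

We remove it for hypergraph cuts and for every $\ell_p$. For a stream of $m$ hyperedges on $n$ vertices, we give a *deterministic* online cut sparsifier with $O(\epsilon^{-2}n\log(2+\epsilon^2m/n))$ hyperedges. We prove that this is optimal even when the stream is known in advance. For $n\times d$ matrices with polynomially bounded integer entries and every $p>0$, we give a robust online sampler that keeps $\epsilon^{-2}d^{\max(1,p/2)}\log n$ rows, up to a factor polylogarithmic in $d$, $1/\epsilon$ and $\log n$. For $p>2$, this improves the known bound even for oblivious streams. For $p=1$ and even $p$, a deterministic algorithm avoids the extra factor.

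## 1 Introduction

A common way to process a long stream is to replace it by a small weighted subset that answers the same queries approximately. In the *online* model, this subset is built by final decisions. Each element receives a non-negative weight on arrival, and it is *kept* if that weight is positive. The kept elements must approximate every prefix of the stream.

The classical analyses assume an *oblivious* adversary, who fixes the stream beforehand. An *adaptive* adversary chooses each element after seeing the earlier decisions, and in this paper it also sees all earlier coin tosses. An algorithm that succeeds against every such adversary is *adversarially robust*.

The robustness of uniform sampling was studied in [BY20, ABD+21], and that of importance sampling in [BHM+21, JPW23]. Kenneth-Mordoch and Sapir [KS25] gave a general framework for *self-weighted* samplers, whose probabilities depend only on the new element and the sample so far. They analyze one query at a time and take a union bound over exponentially many queries. This costs at least a factor of the dimension over the oblivious bounds. They left closing this gap open, both for hypergraph cuts and for $\ell_p$ subspace embeddings.

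We close both gaps, using two methods. The first is a deterministic rule that tracks the volumes of two convex bodies. The second is an analysis of self-weighted sampling that replaces the union bound over queries by a union bound over short advice strings.

**Recent work.** Goranci, Kyng, Probst Gutenberg, Zhao and Zöcklein [GKG+26] proved that online leverage-score sampling is robust, and they report an independent proof of the same fact. Their argument uses matrix martingales and covers $\ell_2$ and ordinary graphs. Offline, Reis and Rothvoss [RR26] obtained linear-size $\ell_1$ sparsifiers through a convexity property of the volume of Minkowski differences. Our deterministic rule builds on their idea. For recent offline results on other $p\le2$, see [DK26, Lin26].

### 1.1 Hypergraph Cut Sparsification

In a weighted hypergraph $H$ on vertex set $V$, let $\mathrm{cut}_H(X)$ be the total weight of the hyperedges that meet both $X$ and $V\setminus X$. A reweighted subhypergraph $H'$ is a *$(1\pm\epsilon)$-cut sparsifier* of $H$ if $\mathrm{cut}_{H'}(X)\in(1\pm\epsilon)\,\mathrm{cut}_H(X)$ for all $X\subseteq V$. Throughout, $\epsilon,\delta\in(0,1)$. Our main result is the following.

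**Theorem 1.1.** There is a deterministic online algorithm that, given any stream of $m$ hyperedges on $n$ vertices, maintains a $(1\pm\epsilon)$-cut sparsifier of every prefix and keeps
$$O\big(\epsilon^{-2}\,n\log(2+\epsilon^2m/n)\big)$$
hyperedges. The same holds for hyperedges of weight at least $1$, with $m$ denoting the total weight.

A deterministic algorithm is automatically robust. To our knowledge, the best previous robust online bound for general hypergraphs was $\tilde O(\epsilon^{-2}n^2\log m)$ [KS25]. Theorem 1.1 also saves logarithmic factors over the oblivious bound of [STY24] and over the robust bound for graphs in [GKG+26], although those two works preserve the stronger spectral guarantee. Our bound is tight in all three parameters.

**Theorem 1.2.** Let $n^{-1/2}\le\epsilon\le1/100$ and $n/\epsilon^2\le m\le2^{n/4}$. There is a fixed stream of at most $m$ distinct unweighted hyperedges on $n$ vertices on which every online algorithm must keep $\Omega(\epsilon^{-2}n\log(2+\epsilon^2m/n))$ hyperedges. This holds even if kept hyperedges may later be reweighted.

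An online lower bound growing as $n\log m$ is due to [KLP25]. We include a proof in order to determine the joint dependence on $n$, $m$ and $\epsilon$.

The algorithm of Theorem 1.1 remembers its input, and we do not know how to run it in polynomial time. With randomness, we can also bound the memory.

**Theorem 1.3.** For adaptive streams of at most $m$ unweighted hyperedges, there are online algorithms that maintain a $(1\pm\epsilon)$-cut sparsifier of every prefix with either of the following guarantees. Besides weighted hyperedges, each stores one $n\times n$ matrix.

1. The algorithm runs in polynomial time, succeeds with probability $1-\delta$, and stores $O(\epsilon^{-2}n\log m\cdot\log\frac{n\log m}{\epsilon\delta})$ hyperedges.
2. The algorithm succeeds with probability $1-1/\mathrm{poly}(n)$ and keeps $O(\epsilon^{-2}n\log(2+\epsilon^2m/n))$ hyperedges. It uses $O(\epsilon^{-2}n(\log\log m)^3)$ further hyperedges as working memory, so it stores $O(\epsilon^{-2}n\log m)$ in total.

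### 1.2 $\ell_p$ Subspace Embedding

Here the rows of $\mathbf A\in\mathbb R^{n\times d}$ arrive one by one. A matrix $\tilde{\mathbf A}$ of rescaled rows of $\mathbf A$ is a *$(1\pm\epsilon)$ $\ell_p$ subspace embedding* if $\|\tilde{\mathbf A}x\|_p^p\in(1\pm\epsilon)\|\mathbf Ax\|_p^p$ for all $x\in\mathbb R^d$. As in [KS25], we assume that $n\ge d$ and that the entries are integers bounded by $\mathrm{poly}(n)$. Hidden constants may depend on $p$.

**Theorem 1.4.** For every $p>0$, there is a polynomial-time self-weighted online sampler with the following guarantee on adaptive streams. With probability $1-\delta$, it maintains a $(1\pm\epsilon)$ $\ell_p$ subspace embedding of every prefix, and the number of rows it keeps is
$$O\Big(\frac{d\log n}{\epsilon^2}\,\log\frac{d\log n}{\epsilon\delta}\Big)\ \text{ if }p<2,\qquad O\Big(\frac{d^{p/2}\log n}{\epsilon^2}\,\log^3\frac{d\log n}{\epsilon\delta}\Big)\ \text{ if }p\ge2.$$

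For oblivious streams, Woodruff and Yasuda [WY23] keep $\tilde O(\epsilon^{-2}(d\log(n\kappa))^{\max(1,p/2)})$ rows, where $\kappa$ is the online condition number. The robust bound of [KS25] is larger by a factor of about $d\log\kappa$. Theorem 1.4 removes this factor. For $p>2$, it also lowers the exponent of $\log n$ from $p/2$ to $1$.

**Theorem 1.5.** If $p=1$ or $p$ is an even integer, a deterministic online algorithm maintains a $(1\pm\epsilon)$ $\ell_p$ subspace embedding of every prefix with $O(\epsilon^{-2}d^{\max(1,p/2)}\log n)$ rows. For even $p$ it runs in polynomial time.

For $p=2$, the robust bound of [GKG+26] is $O(\epsilon^{-2}d\log^2n)$. Theorem 1.5 matches the randomized bound proved in [CMP16] for oblivious streams. Section 6.2 shows that Theorem 1.5 is optimal for $p\in\{1,2\}$, and for all even $p$ when $\epsilon$ is a small constant.

### 1.3 Organization

Section 2 presents the two methods and states their guarantees, which are proved in Sections 3 and 4. Section 5 applies them to hypergraphs, and Section 6 to subspace embeddings.

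## 2 Technical Overview

Both problems fit one model. An *item* is a finite set $S_t\subset\mathbb R^d$ that contains a non-zero vector, and its cost on a query $x\in\mathbb R^d$ is
$$f_t(x)=\max_{a\in S_t}|\langle a,x\rangle|^p.$$
A matrix row is a singleton. A hyperedge $e$ is the set $\{\mathbf 1_u-\mathbf 1_v:u,v\in e\}$, and a cut is the query $x=\mathbf 1_X$. Zero rows and one-vertex hyperedges are discarded.

We write $F$ for the total cost of the items so far, and $\tilde F$ for the weighted cost of the kept items. Inequalities between functions are pointwise. Time and memory are counted in exact real arithmetic.

### 2.1 Volume Barriers

The output is correct exactly when the two slack functions
$$U^+=(1+\epsilon)F-\tilde F,\qquad U^-=\tilde F-(1-\epsilon)F$$
are non-negative. As in [BSS12, CMP16], we guard each of them by a barrier. Ours is a function $\Phi\ge0$ such that $\Phi(U)>0$ implies $U\ge0$.

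**Definition 2.1.** $\Phi$ has *slope* $\tau\ge0$ at $U$ along $f$ if $\Phi(U)>0$ and $\Phi(U+sf)\ge(1+s\tau)\Phi(U)$ for all $s\in\mathbb R$.

**Lemma 2.2 (Barrier Step).** Suppose that $\Phi$ has a slope along $f$ at both $U^+$ and $U^-$. Then there is an integer $\mu\ge0$, determined by $\epsilon$ and the two slopes, such that the update
$$U^+\leftarrow U^++(1+\epsilon-\mu)f,\qquad U^-\leftarrow U^-+(\mu-1+\epsilon)f$$
does not decrease $\Phi(U^+)\Phi(U^-)$. If $\mu>0$, it multiplies this product by at least $e^{\epsilon^2/3}$.

A *barrier step* gives the item weight $\mu$ and performs this update. The product stays positive, which gives correctness. It grows whenever an item is kept, which bounds the size.

For $p=2$, the determinant is a suitable $\Phi$. For $p=1$, let $U$ be a linear combination of item costs, let $L\subseteq\mathbb R^d$ be a subspace, and define
$$K_L(U)=\{y\in L:\langle y,x\rangle\le U(x)\ \text{ for all }x\in\mathbb R^d\},\qquad \Phi_L(U)=\mathrm{vol}_L\,K_L(U).$$
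The volume on $L$ may have any fixed normalization, and $\mathrm{vol}_{\{0\}}\{0\}=1$.

**Lemma 2.3 (Volume).** If $\Phi_L(U)>0$, then $U\ge0$, and $\Phi_L$ has a slope at $U$ along the cost of every item $S\subset L$.

For a single vector, this is a form of the convexity used in [RR26]. Because it holds for arbitrary sets $S$, the size of the hyperedges does not enter our bound.

### 2.2 Self-Weighted Online Sampling

For general $p$, we use a self-weighted form of the online Lewis weights of [WY23], with a forgetting step added when $p\ge2$. For a positive semidefinite $M$, let $\ell_M(a)=(a^\top M^\dagger a)^{1/2}$ if $a\in\mathrm{range}(M)$, and $\ell_M(a)=\infty$ otherwise.

> **Algorithm 1** (with parameter $\rho\ge1$). Start with $M=0$. On item $S_t$:
>
> 1. Let $a_t\in S_t$ maximize $\ell_M$. Set $w_t=\min\{1,\ell_M(a_t)^p\}$ and $q_t=\min\{1,\rho w_t\}$. Set $u_t=w_t/q_t$ and $b_t=a_t/w_t^{1/p}$.
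> 2. With probability $q_t$, keep the item with weight $1/q_t$ and set $M\leftarrow M+u_tb_tb_t^\top$. We call $u_t$ the *mass* of the item.
> 3. If $p\ge2$ and the mass kept since the last halving (or since the start) is at least $2d$, set $M\leftarrow M/2$.

**Theorem 2.4 (Robust Self-Weighted Sampling).** Consider an adaptive stream of at most $m$ items, each consisting of at most $R$ integer vectors of Euclidean norm at most $\Delta$. Let
$$E=\big\lceil2+\log_2\big(m(2m)^{2/p}\Delta^2\big)\big\rceil,\qquad\Lambda=\ln\frac{dRE}{\epsilon\delta}.$$
For a large enough $C=C(p)$, set $\alpha=C\epsilon^{-2}\Lambda$ if $p<2$, and $\alpha=C\epsilon^{-2}\Lambda^3$ if $p\ge2$. Run Algorithm 1 with $\rho=\alpha(6d)^{\max(0,p/2-1)}$. With probability at least $1-\delta$, we have $|\tilde F-F|\le\epsilon F$ at all times, and at most $2\rho dE$ items are kept.

**Describing a query by advice.** Oblivious proofs use nets of the set $\{x:F(x)\le1\}$. In an adaptive stream, that set depends on the coins. We instead describe a query by the corrections that an online learner needs in order to predict its costs. The possible advice strings are fixed before the stream starts, and each of them defines a martingale.

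Turning mistake bounds into covers is a known idea in learning theory [Zha02, BPS09, RST15], and it was applied to uniform sampling in [ABD+21]. The new ingredient is a learner that follows the changing matrix $M$ and needs only $O(\theta^{-\min(p,2)})$ corrections for accuracy $\theta$.

**Forgetting.** For $p>2$, comparing $x^\top Mx$ with $\tilde F(x)$ loses a power of the total mass in $M$. This is the source of the factor $(d\log n)^{p/2}$ in earlier bounds. Halving keeps the effective mass at $O(d)$, and it undoes at most half of the guaranteed growth of $\log\det M$.

**The remaining gap.** When $p$ is neither $1$ nor even, we do not know whether the last logarithmic factors in Theorem 1.4 are needed. For $p>2$, we do not determine the optimal dependence on $\epsilon$. It also remains open to attain the size in Theorem 1.1 in polynomial time.

## 3 Online Sparsification with Volume Barriers

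**Proof of Lemma 2.2.** Let $a$ and $b$ be the slopes at $U^+$ and $U^-$, let $\sigma=a+b$, and write $\mu=1+s$. Since $0\le ab\le\sigma^2/4$,
$$\Pi(s):=\big(1+(\epsilon-s)a\big)\big(1+(\epsilon+s)b\big)\ \ge\ 1+\epsilon\sigma+s(b-a)-s^2\sigma^2/4.$$
At least one of the two factors is always positive. So if $\Pi(s)>0$, both are positive, and the update multiplies $\Phi(U^+)\Phi(U^-)$ by at least $\Pi(s)$. There are three cases.

- If $\sigma\ge\epsilon$, take $s=0$. Then $\Pi\ge1+\epsilon^2$.
- If $\sigma<\epsilon$ and $b-a\le\frac34\epsilon\sigma$, take $s=-1$, which discards the item. Then $\Pi\ge1+\epsilon\sigma/4-\sigma^2/4\ge1$.
- Otherwise $0<\sigma<\epsilon$, and we take $s=\lceil\epsilon/\sigma\rceil$. Then $z=s\sigma\in[\epsilon,2\epsilon]$, and $\Pi\ge1+\frac34\epsilon z-\frac14z^2\ge1+\epsilon^2/2$.

Finally, $1+\epsilon^2/2\ge e^{\epsilon^2/3}$. ∎

The two estimates in the next proof are classical facts about parallel bodies; see [Sch14]. We prove them directly for polytopes.

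**Proof of Lemma 2.3.** The function $U$ is even, and it is linear on each cone of a finite subdivision of $\mathbb R^d$ into polyhedral cones. Hence $K=K_L(U)$ is a symmetric polytope. It is non-empty, so it contains $0$, and this says that $U\ge0$.

Let $f$ be the cost of $S$, and let $B=\mathrm{conv}(S\cup-S)\subset L$, so that $f(x)=\max_{b\in B}\langle b,x\rangle$. Let $\Gamma_i$ be the facets of $K$, with outer unit normals $\nu_i\in L$. Choose $b_i\in B$ with $\langle b_i,\nu_i\rangle=f(\nu_i)$. We may use Euclidean volume, and we define $\tau$ by
$$\tau\,\mathrm{vol}(K)=\sum_i\mathrm{area}(\Gamma_i)\,f(\nu_i).$$
Fix $s>0$. Each prism $\Gamma_i\pm[0,s]b_i$ has volume $s\cdot\mathrm{area}(\Gamma_i)f(\nu_i)$.

*Adding $sf$.* We have $K_L(U+sf)\supseteq K+sB$. Consider a point $y=y_0+rb_i$, where $f(\nu_i)>0$, $0<r\le s$, and $y_0$ is in the relative interior of $\Gamma_i$. Taking the inner product with $\nu_i$ shows that $r$ is the least non-negative number with $y\in K+rB$. Moreover, $y$ lies in the relative interior of the facet of $K+rB$ with normal $\nu_i$. So $y$ determines $i$. These prisms are therefore disjoint, and they lie in $(K+sB)\setminus K$. Hence $\Phi_L(U+sf)\ge(1+s\tau)\,\mathrm{vol}(K)$.

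*Subtracting $sf$.* If $y+sB\subseteq K$, then $y\in K_L(U-sf)$. For any other $y\in K$, let $r<s$ be maximal with $y+rB\subseteq K$. Some facet inequality is then tight, so $y+rb_i\in\Gamma_i$ for some $i$. All such points $y$ are thus covered by the prisms $\Gamma_i-[0,s]b_i$. Hence $\Phi_L(U-sf)\ge(1-s\tau)\,\mathrm{vol}(K)$. ∎

## 4 Importance Sampling with Adaptive Inputs

This section proves Theorem 2.4. We fix the adversary's own randomness, so that there are finitely many possible transcripts. Write $\|x\|_M^2=x^\top Mx$ and $r=\min(p,2)$. Let $Y=(6d)^{1/r-1/p}$, so that $\rho=\alpha Y^p$. From the definition of the algorithm,
$$1/\rho\le u_t\le1,\qquad u_t|\langle b_t,x\rangle|^p\le f_t(x)/q_t.\tag{1}$$
If $w_t=1$, then $q_t=u_t=1$ and $\ell_M(b_t)\ge1$. If $w_t<1$, then $\ell_M(b_t)=1$, and every vector $b$ in $B_t=\{\pm a/w_t^{1/p}:a\in S_t\}$ satisfies $\ell_M(b)\le1$.

We divide the run into *epochs*.

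- For $p\ge2$, let $T=2d$. Each halving ends an epoch.
- For $p<2$, let $T=2dE$. We consider one epoch, which starts with the stream and ends once the kept mass reaches $T$.

In both cases an epoch keeps mass at most $T+1$. Let $M_0$ be the matrix at the start of the epoch, and put $P(x)=(3d)^{1-p/2}\|x\|_{M_0}^p$. Both are zero when $p<2$. Let $G$ and $\tilde G$ be the contributions of the epoch so far to $F$ and $\tilde F$.

**Lemma 4.1 (Correctness in an Epoch).** Let $\eta=\epsilon/5$ and $\delta'=\delta/E$. Conditioned on any history before the epoch, with probability at least $1-\delta'$ we have $|\tilde G-G|\le\eta(G+\tilde G+P)$ after every round of the epoch.

**Lemma 4.2 (Size).** Whenever $\tilde F\le2F$, the total mass kept so far is at most $2d(E-1)$.

We first record two bounds. Fix $x$, put $z=x/Y$ and $v_s=\langle b_s,z\rangle$, and let $s$ range over the rounds of the epoch whose items have been kept so far. Then
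$$\|z\|_{M_0}^2+\sum_su_s|v_s|^r\le\big(P(x)+\tilde G(x)\big)^{r/p}.\tag{2}$$
For $p<2$, this is immediate from (1). For $p\ge2$, we have $\sum_su_s\le3d$, so (1) and Hölder's inequality give
$$\|x\|_{M_0}^2+\sum_su_s\langle b_s,x\rangle^2\le(3d)^{1-2/p}\big(P(x)^{2/p}+\tilde G(x)^{2/p}\big)\le Y^2\big(P(x)+\tilde G(x)\big)^{2/p}.$$

**Claim 4.3.** If the left side of (2) is at most $1$ after round $t^*$, then $\|z\|_M\le1$ throughout the epoch up to that time, and $|v_s|\le1$ for all kept $s\le t^*$.

*Proof.* Use induction on the kept rounds. If $w_s<1$, then $|v_s|\le\ell_M(b_s)\|z\|_M\le1$. If $w_s=1$, then $u_s=1$, and the hypothesis gives $|v_s|\le1$. So round $s$ increases $\|z\|_M^2$ by $u_sv_s^2\le u_s|v_s|^r$. ∎

**Proof of Theorem 2.4.** With probability at least $1-\delta$, the conclusion of Lemma 4.1 holds in each of the first $E$ epochs (in the only epoch, if $p<2$). Assume this event.

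For $p\ge2$, inequality (2) and the halving show that the next epoch has $P_{\rm next}\le\frac12(P+\tilde G)$. The first epoch has $P=0$, so the functions $P$ of all epochs so far sum to at most $\tilde F$. Summing over the epochs gives
$$|\tilde F-F|\le\eta(F+2\tilde F)\le3\eta F+2\eta|\tilde F-F|.$$
Hence $|\tilde F-F|\le\epsilon F$ throughout these epochs. Completing all of them would require mass at least $2dE$, which Lemma 4.2 rules out. So they cover the whole stream. Each kept item has mass at least $1/\rho$, which gives the size bound. ∎

### 4.1 Proof of Lemma 4.1 (Correctness)

**A ghost sample.** Let $\xi_t\in\{0,1\}$ indicate that item $t$ is kept. For the analysis, toss a second coin $\xi_t'$ with the same bias $q_t$, which affects neither the algorithm nor the adversary. Call round $t$ *active* if $\xi_t+\xi'_t\ge1$, and put $\sigma_t=\xi_t-\xi'_t$. Given the past and given that $t$ is active, $\sigma_t$ is symmetric, and the item is kept with probability at least $1/2$.

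An epoch keeps at most $\rho(T+1)$ items. Let $N=\lceil4\rho(T+1)\rceil$. By the Azuma–Hoeffding inequality, the probability that the epoch has $N$ or more active rounds is at most $e^{-N/8}\le\delta'/4$.

Suppose the conclusion of the lemma fails. As a function of the real transcript, choose a round $t^*$ and a query $x$ such that, after round $t^*$,
$$G(x)+\tilde G(x)+P(x)=1,\qquad|\tilde G(x)-G(x)|>\eta.$$
This normalization is possible by homogeneity. By (2), Claim 4.3 applies to $z=x/Y$. For each round $t\le t^*$ of the epoch with $w_t<1$, define
$$y_t=\max_{b\in B_t}\langle b,z\rangle\in[0,1].$$
If $q_t<1$, then $w_t<1$ and $f_t(x)/q_t=y_t^p/\alpha\le1/\alpha$.

Given the real transcript, the ghost coins are independent. The ghost estimate $G'=\sum_{t\le t^*}\xi'_tf_t(x)/q_t$, summed over the epoch, has mean $G(x)$ and variance at most $G(x)/\alpha\le1/\alpha$. By Chebyshev's inequality, $|G'-G(x)|\le\eta/2$ with probability at least $1/2$. In that case $|\tilde G(x)-G'|>\eta/2$ and $\tilde G(x)+G'\le2$. Writing $I$ for the set of active rounds $t\le t^*$ with $q_t<1$, we obtain
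$$\Big|\sum_{t\in I}\sigma_ty_t^p\Big|>\frac{\eta\alpha}2,\qquad\sum_{t\in I}y_t^p\le2\alpha.\tag{3}$$
It therefore suffices to show that (3) occurs with probability at most $\delta'/2$.

**The learner.** Let $\theta_j=2^{-j}$ and $\bar p=\max(1,p)$. Fix $J=O(\log N)$ with $N\bar p\,(2\theta_J)^{\min(1,p)}\le1$.

The learner has an accuracy $\theta\in\{\theta_1,\dots,\theta_J\}$ and reads an *advice string*. Each entry of the string consists of a symbol and an address $i\le N$, which refers to the $i$-th active round of the epoch. The learner starts from $\hat z=0$ and does the following in each active round $t$, where $M$ is the matrix before that round.

1. If $w_t<1$, each entry addressed to this round names a vector $b\in B_t$ by its index, and the learner sets $\hat z\leftarrow\hat z+\theta M^\dagger b$. After these *corrections*, it predicts
$$\hat y_t=\max\Big\{0,\ \max_{b\in B_t}\langle b,\hat z\rangle-\theta\Big\}.$$
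It sets a label $\hat v_t=\langle b_t,\hat z\rangle$ if this exceeds $2\theta$ in absolute value, and $\hat v_t=0$ otherwise.
2. If $w_t=1$, an entry may specify the label $\hat v_t$ as a non-zero multiple of $\theta$ in $[-1,1]$. Otherwise $\hat v_t=0$.
3. If the item is kept, the learner replaces $\hat z$ by the minimum-norm minimizer of
$$\phi(z')=\|z'-\hat z\|_M^2+u_t(\langle b_t,z'\rangle-\hat v_t)^2.$$

Ill-formed entries are ignored. There are at most $A=N(2R+2^{J+1})$ possible entries. For a fixed string, the prediction $\hat y_t$ depends only on the past and on the fact that $t$ is active.

**Claim 4.4.** Suppose there are fewer than $N$ active rounds. For the vector $z$ above, some advice string of length at most
$$\theta^{-2}\Big(\|z\|_{M_0}^2+10\sum_{s\le t^*\text{ kept}}u_s\min(|v_s|,\theta)^2\Big)$$
gives $0\le y_t-\hat y_t\le\min(y_t,2\theta)$ for all $t\in I$.

*Proof.* We build the string round by round, up to $t^*$. If $w_t<1$, we name a vector $b\in B_t$ with $\langle b,z-\hat z\rangle>\theta$ for as long as one exists. If $w_t=1$, we let $\hat v_t$ be $v_t$ rounded toward zero to a multiple of $\theta$. This needs an entry only when $|v_t|\ge\theta$. Since $u_t=1$ in such rounds, these label entries number at most $\theta^{-2}\sum_su_s\min(|v_s|,\theta)^2$.

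Consider the potential $\Psi=\|z-\hat z\|_M^2\ge0$, which starts at $\|z\|_{M_0}^2$. A correction changes it by
$$-2\theta\langle b,z-\hat z\rangle+\theta^2\ell_M(b)^2\le-\theta^2.$$
So the corrections in each round terminate. Afterwards $|\langle b,z-\hat z\rangle|\le\theta$ for all $b\in B_t$, which gives the claimed accuracy.

In every case the label satisfies $|v_t-\hat v_t|\le\min(|v_t|,3\theta)$. In step 3, $\phi$ is a non-negative quadratic whose quadratic part is the new matrix $M+u_tb_tb_t^\top$. The new potential is therefore
$$\phi(z)-\min\phi\ \le\ \Psi+9u_t\min(|v_t|,\theta)^2.$$
Comparing the total increase with the decrease per correction proves the length bound. ∎

**A union bound over advice.** Fix $j\in[J]$ and two strings $\omega,\omega'$. In active rounds with $q_t<1$, let $D_t=\hat y_t^{\,p}-(\hat y'_t)^p$. Here $\hat y_t$ is predicted with accuracy $\theta_j$ and advice $\omega$, and $\hat y'_t$ with accuracy $\theta_{j-1}$ and advice $\omega'$. For $j=1$ we take $\hat y'_t=0$. In all other rounds, let $D_t=0$.

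By the symmetry of $\sigma_t$, the two processes $\exp(\pm\lambda_j\sum\sigma_tD_t-\frac12\lambda_j^2\sum D_t^2)$ are supermartingales for every fixed $\lambda_j>0$. We take $\lambda_j=\lambda\theta_j^{-r}$, for a deterministic $\lambda$ chosen below. By the maximal inequality, each process ever exceeds $2^{j+5}(2A)^{|\omega|+|\omega'|}/\delta'$ with probability at most the reciprocal of that number.

Since $\sum_\omega(2A)^{-|\omega|}\le2$, these probabilities sum to at most $\delta'/4$. Outside this event, for all $j,\omega,\omega'$ and at all times,
$$\Big|\sum_t\sigma_tD_t\Big|\le\frac{\lambda}{2\theta_j^r}\sum_tD_t^2+\frac{\theta_j^r}{\lambda}\Big((|\omega|+|\omega'|)\ln(2A)+\ln\frac{2^{j+5}}{\delta'}\Big).\tag{4}$$

**Chaining.** Assume that (4) holds and that there are fewer than $N$ active rounds. This has probability at least $1-\delta'/2$. We show that (3) is then impossible.

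For $v>0$ and $\beta\in\{r,2-r\}$,
$$\sum_{j=1}^J\theta_j^{\beta-2}\min(v,\theta_j)^2=v^\beta\sum_{j=1}^J\min\big\{(v/\theta_j)^{2-\beta},(\theta_j/v)^\beta\big\}\le\gamma v^\beta.\tag{5}$$
For $p\ge2$ we take $\gamma=J$. For $p<2$ we have $0<\beta<2$, so the terms decay geometrically on both sides of $\theta_j=v$, and we take $\gamma=O(1)$.

Let $\omega_j$ be the string of Claim 4.4 for accuracy $\theta_j$, and let $\hat y_{t,j}$ be its predictions. Let $\omega_0$ be empty and $\hat y_{t,0}=0$. Recall that $M_0=0$ when $p<2$. Then (2) and (5) with $\beta=r$ give
$$\sum_{j=1}^J\theta_j^r|\omega_j|\le10\gamma.\tag{6}$$

For $0\le y'\le y$ and $y>0$, we have $y^p-(y')^p\le\bar p\,y^{p-1}(y-y')$. So the increments $D_{t,j}=\hat y_{t,j}^{\,p}-\hat y_{t,j-1}^{\,p}$ satisfy $|D_{t,j}|\le4\bar p\,y_t^{p-1}\min(y_t,\theta_j)$, and they vanish when $y_t=0$. Using (5) with $\beta=2-r$, then $y_t\le1$ and the second part of (3), we get
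$$\sum_{j=1}^J\theta_j^{-r}\sum_{t\in I}D_{t,j}^2\le16\bar p^2\gamma\sum_{t\in I}y_t^{2p-r}\le32\bar p^2\gamma\alpha.\tag{7}$$
The choice of $J$ gives $\sum_{t\in I}(y_t^p-\hat y_{t,J}^{\,p})\le1$. Now sum (4) over $j$ with $(\omega,\omega')=(\omega_j,\omega_{j-1})$, and apply (6) and (7):
$$\Big|\sum_{t\in I}\sigma_ty_t^p\Big|\le1+16\bar p^2\gamma\alpha\lambda+O\Big(\frac{\gamma}{\lambda}\ln\frac{2A}{\delta'}\Big).$$
With $\lambda=\eta/(64\bar p^2\gamma)$, the right side is $\eta\alpha/4+O(\eta^{-1}\gamma^2\ln(2A/\delta'))$. Both $J$ and $\ln(2A/\delta')$ are $O(\Lambda+\ln C)$, with constants independent of $C$. For large $C$, the right side is therefore at most $\eta\alpha/2$, contradicting (3). ∎

### 4.2 Proof of Lemma 4.2 (Size)

We use the determinant argument of [CMP16], in the form for integer inputs from [WY22]. Let $\Sigma$ be the total kept mass, and let $\operatorname{pdet}M$ be the product of the non-zero eigenvalues of $M$.

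For a unit vector $x$, we have $\tilde F(x)\le2m\Delta^p$. If $p<2$, then (2), Claim 4.3 and homogeneity give $\|x\|_M^2\le\tilde F(x)^{2/p}$. If $p\ge2$, then (1) and Hölder's inequality give $\|x\|_M^2\le m\tilde F(x)^{2/p}$. So every eigenvalue is at most $2^{E-2}$, and $\operatorname{pdet}M\le2^{d(E-2)}$.

On the other hand, $\operatorname{pdet}M$ starts at $1$ and changes in three ways.

- At most $d$ kept items increase the rank. Each has $u_t=1$ and $b_t=a_t$, and multiplies $\operatorname{pdet}M$ by $\operatorname{dist}(a_t,\mathrm{range}\,M)^2$. The product of these factors is the Gram determinant of independent integer vectors, so it is at least $1$.
- Every other kept item multiplies it by $1+u_t\ell_M(b_t)^2\ge2^{u_t}$.
- Each of the at most $\Sigma/(2d)$ halvings divides it by at most $2^d$.

Thus $\Sigma/2-d\le d(E-2)$, as claimed. ∎

## 5 Application: Hypergraph Cut Sparsification

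In this section $p=1$, so a hyperedge $e$ of weight $c_e$ has cost $f_e(x)=c_e\max_{u,v\in e}|x_u-x_v|$.

### 5.1 Proof of Theorem 1.1

Barrier steps need some initial volume. We obtain it by keeping hyperedges until their vertices are well connected, in the spirit of the strong components of [BK96].

Let $k=\lceil\epsilon^{-2}\rceil$. For a partition $\mathcal P$ of $V$, let $L$ be the space of vectors that sum to zero on each part. We normalize the volume on $L$ so that the lattice $L\cap\mathbb Z^V$ has covolume $1$.

> **Algorithm 2.** Start with the partition $\mathcal P$ into singletons, with $U^+=U^-=0$, and with an empty multiset of *pending pairs*. On hyperedge $e$:
>
> 1. If $e$ lies inside one part, call it *internal* and perform a barrier step for $f_e$ with $\Phi_L$. Its weight becomes $\mu c_e$.
> 2. Otherwise, keep $e$ with its own weight. Choose $u,v\in e$ in different parts, and make $uv$ a pending pair.
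> 3. If some collection of $j+1\ge2$ parts spans $kj$ pending pairs, take an inclusion-maximal such collection and merge it into one part. These pairs stop being pending, and for each of them we add the *deposit* $\epsilon|x_u-x_v|$ to both $U^+$ and $U^-$.

A non-internal hyperedge adds $\epsilon f_e$ to both true slack functions, and its deposit is no larger because $c_e\ge1$. So at all times
$$U^+\le(1+\epsilon)F-\tilde F,\qquad U^-\le\tilde F-(1-\epsilon)F.\tag{8}$$

**Claim 5.1.** After each round, every collection of $j+1\ge2$ parts spans fewer than $kj$ pending pairs. The pairs used in a merge form $k$ edge-disjoint spanning trees on the merged parts. At most $k(n-1)$ hyperedges are non-internal.

*Proof.* Use induction on the rounds. After step 2, any $j+1$ parts span at most $kj$ pairs, and a collection attaining equality contains the new pair. Nash-Williams' theorem [NW64] states that a loopless multigraph in which any $j+1$ vertices span at most $kj$ edges, for every $j$, decomposes into $k$ forests. On the merged collection, counting edges shows that these forests are spanning trees.

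After the merge, a collection that avoids the new part is unaffected by the round. A violating collection that contains the new part would, before the merge, have been a larger collection attaining equality. This contradicts maximality.

Finally, the merges have used $k(n-|\mathcal P|)$ pairs, and at most $k(|\mathcal P|-1)$ pairs are pending. ∎

**Claim 5.2.** A merge of $j+1$ parts multiplies each of $\Phi_L(U^+)$ and $\Phi_L(U^-)$ by at least $(2\epsilon k)^j$.

*Proof.* Let $L'$ be the new subspace, and let $K\subset L$ be one of the two old bodies. The new body contains $K+Z$, where $Z$ is the Minkowski sum of the segments $[-\epsilon,\epsilon]\cdot(\mathbf 1_u-\mathbf 1_v)$ over the deposited pairs.

Let $\pi:L'\to\mathbb R^j$ list the coordinate sums over $j$ of the merged parts. It has kernel $L$ and maps $L'\cap\mathbb Z^V$ onto $\mathbb Z^j$. Each fiber of $K+Z$ over $\pi Z$ contains a translate of $K$. By Fubini's theorem,
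$$\mathrm{vol}_{L'}(K+Z)\ge\mathrm{vol}_L(K)\,\mathrm{vol}_j(\pi Z).$$
The reduced incidence matrix of a tree has determinant $\pm1$. By Claim 5.1, $\pi Z$ is therefore a sum of $k$ parallelepipeds, each of volume $(2\epsilon)^j$. The Brunn–Minkowski inequality gives $\mathrm{vol}_j(\pi Z)\ge(2\epsilon k)^j$. ∎

**Correctness.** Let $r=\dim L$, and let $N$ be the number of internal hyperedges kept so far. Lemmas 2.2 and 2.3 and Claim 5.2 give, by induction,
$$\Phi_L(U^+)\Phi_L(U^-)\ge e^{N\epsilon^2/3}(2\epsilon k)^{2r}>0.\tag{9}$$
Hence $U^\pm\ge0$, and by (8) the output is always a $(1\pm\epsilon)$-cut sparsifier.

**Size.** If $r=0$ then $N=0$, so assume $r\ge1$. Adding the inequalities in (8) gives $U^\pm(x)\le2\epsilon F(x)\le4\epsilon m\|x\|_\infty$. So both bodies lie in $\{y:\|y\|_1\le4\epsilon m\}$.

Deleting one coordinate from each part identifies $L$ with $\mathbb R^r$, and its lattice with $\mathbb Z^r$. Thus each volume is at most $(8\epsilon m)^r/r!\le(8e\epsilon m/r)^r$. Comparing with (9),
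$$N\le\frac{6r}{\epsilon^2}\ln\frac{4em}{kr}\le\frac{6n}{\epsilon^2}\ln\Big(1+\frac{4e\epsilon^2m}{n}\Big),$$
because $r\ln(1+c/r)$ increases with $r$ for every $c>0$. Adding the at most $k(n-1)$ non-internal hyperedges completes the proof. ∎

### 5.2 Proof of Theorem 1.2

We combine a standard discrepancy bound for dense bipartite graphs (compare [AKW14]) with geometrically growing phases, as in [CMP16, KLP25]. Let $D=\lfloor(100\epsilon)^{-2}\rfloor$. Let $\mathcal G$ be the disjoint union of $\lfloor n/(4D)\rfloor$ copies of $K_{D,D}$. It has at most $n/2$ vertices and $g=\Theta(n/\epsilon^2)$ edges.

**Claim 5.3.** Assign a real number $\zeta_{uv}$ to each edge of $\mathcal G$. Suppose that $|\sum_{u\in X,v\in X'}\zeta_{uv}|\le8\epsilon g$ for all sets $X$ of left vertices and $X'$ of right vertices. Then at most $g/2$ edges have $\zeta_{uv}=-1$.

*Proof.* For all signs $s_u,s'_v$, the hypothesis gives $\sum\zeta_{uv}s_us'_v\le32\epsilon g$. Choose $s'$ uniformly at random, and then choose $s$ to maximize the sum. Khintchine's inequality yields $\sum_u(\sum_v\zeta_{uv}^2)^{1/2}\le32\sqrt2\,\epsilon g$. If $n_u\le D$ edges at $u$ have value $-1$, the term of $u$ is at least $\sqrt{n_u}\ge n_u/\sqrt D$. So $\sum_un_u\le32\sqrt{2D}\,\epsilon g\le g/2$. ∎

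Let $h=\lfloor\log_2(m/g)\rfloor\le n/4$. Add marker vertices $z_1,\dots,z_h$ and a set $W$ of $h$ further vertices. In phase $j\in[h]$, for each edge $uv$ of $\mathcal G$, insert $2^{j-1}$ hyperedges $\{u,v,z_j\}\cup W'$, using distinct non-empty sets $W'\subseteq W$. The first $j$ phases contain fewer than $2^jg\le m$ hyperedges.

Consider the sparsifier at the end of phase $j$. Let $2^{j-1}(1+\zeta_{uv})$ be the total weight it gives to the phase-$j$ copies of $uv$. For $X\subseteq V(\mathcal G)$, the cut $X\cup\{z_1,\dots,z_{j-1}\}$ splits every hyperedge of the earlier phases. It splits a phase-$j$ copy of $uv$ exactly when $\{u,v\}$ meets $X$. The error on this cut is therefore
$$\mathrm{err}(X)=\mathrm{err}(\emptyset)+2^{j-1}\sum_{uv\text{ meets }X}\zeta_{uv},\qquad|\mathrm{err}(X)|\le\epsilon2^jg.$$
For a left set $X$ and a right set $X'$,
$$\mathrm{err}(X)+\mathrm{err}(X')-\mathrm{err}(X\cup X')-\mathrm{err}(\emptyset)=2^{j-1}\sum_{u\in X,v\in X'}\zeta_{uv}.$$
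So Claim 5.3 applies, and at least $g/2$ hyperedges of phase $j$ are kept. In total, at least $gh/2=\Omega(\epsilon^{-2}n\log(2+\epsilon^2m/n))$ hyperedges are kept. ∎

### 5.3 Proof of Theorem 1.3

Part 1 is Theorem 2.4 with $p=1$, $d=n$, $R=n^2$ and $\Delta=\sqrt2$. Taking $p=2$ instead gives a robust *spectral* hypergraph sparsifier, with the last logarithm cubed.

Part 2 needs an offline sparsifier, which the volume barrier also provides. The next claim extends the linear-size bound of [RR26] to hypergraphs.

**Claim 5.4.** Let $0<\gamma\le1/10$. Every weighted hypergraph with cost $F$ has a reweighted subhypergraph with $O(n/\gamma^2)$ hyperedges whose cost $F'$ satisfies $F\le F'\le(1+5\gamma)F$.

*Proof.* Let $L$ be the span of all its items, and start from $U^\pm=\gamma F$, which have positive volume. Perform a barrier step with parameter $\gamma$ on each hyperedge. At the end $U^\pm=2\gamma F\pm(F-\tilde F)\ge0$, so $U^\pm\le4\gamma F$. Each volume has grown by at most $4^n$, so $O(n/\gamma^2)$ hyperedges were kept. Take $F'=\tilde F/(1-2\gamma)$. ∎

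We may assume $m\ge n/\epsilon^2$, since otherwise we keep everything. Following [CWZ23, CWXZ25, KS25], we treat the output of the sampler as a new stream. Run part 1 with $\delta=1/\mathrm{poly}(n)$, store only its matrix $M$, and pass each sampled hyperedge to Algorithm 2.

When the sampler succeeds, the new stream has $O(\epsilon^{-2}n\log^2m)$ hyperedges, each of weight at least $1$. Their total weight is at most $4m$, because a uniformly random cut splits each hyperedge with probability at least $1/2$.

Algorithm 2 needs its kept hyperedges, its deposits, and the total cost $F_{\rm int}$ of all internal hyperedges. We store $F_{\rm int}$ approximately by merge-and-reduce: whenever two full blocks have the same level, we replace them by a sparsifier of their union at the next level. A depth of $h=O(\log\log m)$ suffices. Using Claim 5.4 with $\gamma=\epsilon/(10h)$, the structure holds $O(\epsilon^{-2}nh^3)$ hyperedges.

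We maintain two such structures, with costs $F^\uparrow$ and $F^\downarrow$. In the second, each reduction is divided by $1+5\gamma$. Thus reductions only increase $F^\uparrow$ and only decrease $F^\downarrow$, and
$$(1-\epsilon)F_{\rm int}\le F^\downarrow\le F_{\rm int}\le F^\uparrow\le(1+\epsilon)F_{\rm int}.$$
Replace $F_{\rm int}$ by $F^\uparrow$ in $U^+$ and by $F^\downarrow$ in $U^-$. A reduction can only increase $U^\pm$, so (9) still holds. The output is a $(1\pm3\epsilon)$-cut sparsifier of the new stream. Also $U^++U^-\le4\epsilon F$, so the size analysis changes only by a constant. Rescaling $\epsilon$ completes the proof. ∎

## 6 Application: Subspace Embedding

### 6.1 Proofs of Theorems 1.4 and 1.5

All rows have norm at most $\Delta=\mathrm{poly}(n)$. Theorem 1.4 is Theorem 2.4 with $m=n$ and $R=1$.

For Theorem 1.5, first let $p\in\{1,2\}$. Let $L$ be the span of the rows so far, and let $U^\pm$ be the true slack functions. A row $a\notin L$ is kept with weight $1$. A row $a\in L$ is handled by a barrier step. As in Section 4.2, the distances $\operatorname{dist}(a,L)$ of the $r\le d$ rows of the first kind have product at least $1$. Let $N$ be the number of kept rows of the second kind.

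**The case $p=1$.** Use $\Phi_L$ with Euclidean volume. A row $a\notin L$ adds the segment $[-\epsilon a,\epsilon a]$ to each body, so it multiplies each volume by at least $2\epsilon\operatorname{dist}(a,L)$. By Lemmas 2.2 and 2.3, both volumes stay positive, which gives correctness. Since $U^\pm\le2\epsilon F$, both bodies lie in the Euclidean ball of radius $2\epsilon n\Delta$. Hence
$$e^{N\epsilon^2/3}(2\epsilon)^{2r}\le(4\epsilon n\Delta)^{2r},$$
and $N\le6\epsilon^{-2}d\ln(2n\Delta)$.

**The case $p=2$.** Now $U^\pm$ are quadratic forms, given by symmetric matrices with range in $L$. Let $\Phi(U)=\det(U|_L)$ if $U$ is positive definite on $L$, and $\Phi(U)=0$ otherwise.

If $\Phi(U)>0$ and $a\in L$, then $U+saa^\top$ is positive definite on $L$ exactly when $1+s\,a^\top U^\dagger a>0$, and the determinant is multiplied by this number. So $\Phi$ has slope $a^\top U^\dagger a$, which can be computed in polynomial time. A row $a\notin L$ multiplies each determinant by $\epsilon\operatorname{dist}(a,L)^2$. Correctness follows as before. Each determinant is at most $(2\epsilon n\Delta^2)^r$, so $N\le6\epsilon^{-2}d\ln(2n\Delta^2)$.

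**The case $p=2k$.** We have $\langle a,x\rangle^{2k}=\langle a^{\otimes k},x^{\otimes k}\rangle^2$. Apply the previous case to the integer vectors $a^{\otimes k}$, which have dimension $d^k$ and norm at most $\Delta^k$. ∎

### 6.2 Tightness

**Proposition 6.1.** For every $p>0$ there are constants $c,c'>0$ such that the following holds when $\epsilon\le c$ and $n\ge(2d)^{c'}$. Online $\ell_p$ subspace embedding requires $\Omega(\epsilon^{-2}d\log n)$ rows if $\epsilon\ge d^{-1/2}$, and $\Omega(d^{p/2}\log n)$ rows if $p>2$, even on a fixed stream.

*Proof.* Let $\mathbf B$ be a matrix with $\mathrm{poly}(d)$ rows and entries in $\{0,\pm1\}$. Stream the blocks $\mathbf B,2\mathbf B,\dots,2^{\lfloor\log_2n\rfloor}\mathbf B$. Weights are final, so we may subtract the guarantees before and after a block. This shows that the rows kept from each block form a $(1\pm\epsilon')$ embedding of that block, where $\epsilon'=2\epsilon/(1-2^{-p})$. It remains to choose $\mathbf B$ so that every such embedding is large.

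For the first bound, take the signed incidence matrix of the graph $\mathcal G$ from Section 5.2, built with parameters $d$ and $\epsilon'$. Let edge $uv$ receive weight $1+\zeta_{uv}$. The queries $\mathbf 1_X$, $\mathbf 1_{X'}$ and $\mathbf 1_{X\cup X'}$ give $2|\sum_{u\in X,v\in X'}\zeta_{uv}|\le3\epsilon'g$. By Claim 5.3, at least $g/2=\Omega(d/\epsilon^2)$ rows are kept.

For the second bound, let the rows of $\mathbf B$ form a $2\lceil p/2\rceil$-wise independent family of sign vectors. By Khintchine's inequality, the average of $|\langle a,x\rangle|^p$ over the rows is $O(\|x\|_2^p)$. Divide the weights of the embedding by the number of rows of $\mathbf B$. A standard basis vector as query shows that they sum to at least $1/2$. The query $x=a$ shows that row $a$ has weight $O(d^{-p/2})$. So $\Omega(d^{p/2})$ rows are kept. ∎

## References

- [ABD+21] N. Alon, O. Ben-Eliezer, Y. Dagan, S. Moran, M. Naor, E. Yogev. Adversarial laws of large numbers and optimal regret in online classification. STOC 2021.
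- [AKW14] A. Andoni, R. Krauthgamer, D. Woodruff. The sketching complexity of graph cuts. arXiv:1403.7058.
- [BHM+21] V. Braverman, A. Hassidim, Y. Matias, M. Schain, S. Silwal, S. Zhou. Adversarial robustness of streaming algorithms through importance sampling. NeurIPS 2021.
- [BK96] A. Benczúr, D. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996.
- [BPS09] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
- [BSS12] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. SIAM J. Comput., 2012.
- [BY20] O. Ben-Eliezer, E. Yogev. The adversarial robustness of sampling. PODS 2020.
- [CMP16] M. Cohen, C. Musco, J. Pachocki. Online row sampling. APPROX/RANDOM 2016.
- [CWXZ25] V. Cohen-Addad, D. Woodruff, S. Xie, S. Zhou. Nearly space-optimal graph and hypergraph sparsification in insertion-only data streams. arXiv:2510.18180.
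- [CWZ23] V. Cohen-Addad, D. Woodruff, S. Zhou. Streaming Euclidean $k$-median and $k$-means with $o(\log n)$ space. FOCS 2023.
- [DK26] F. Dai, E. Kosov. Empirical approximation of $L_p$ norms for $p\in(0,2)$. arXiv:2611.05930.
- [GKG+26] G. Goranci, R. Kyng, M. Probst Gutenberg, Y. Zhao, G. Zöcklein. An online sparsification algorithm from the book. arXiv:2607.23098.
- [JPW23] S. Jiang, B. Peng, O. Weinstein. The complexity of dynamic least-squares regression. FOCS 2023.
- [KLP25] S. Khanna, H. Li, A. Putterman. Near-optimal linear sketches and fully-dynamic algorithms for hypergraph spectral sparsification. STOC 2025.
- [KS25] Y. Kenneth-Mordoch, S. Sapir. On the adversarial robustness of online importance sampling. arXiv:2507.02394.
- [Lin26] Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$. Preprint, arXiv:2612.13781.
- [NW64] C. St. J. A. Nash-Williams. Decomposition of finite graphs into forests. J. London Math. Soc., 1964.
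- [RR26] V. Reis, T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147.
- [RST15] A. Rakhlin, K. Sridharan, A. Tewari. Sequential complexities and uniform martingale laws of large numbers. Probab. Theory Related Fields, 2015.
- [Sch14] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory*, 2nd edition. Cambridge University Press, 2014.
- [STY24] T. Soma, K. C. Tung, Y. Yoshida. Online algorithms for spectral hypergraph sparsification. IPCO 2024.
- [WY22] D. Woodruff, T. Yasuda. High-dimensional geometric streaming in polynomial space. FOCS 2022.
- [WY23] D. Woodruff, T. Yasuda. Online Lewis weight sampling. SODA 2023; revised version, arXiv:2207.08268.
- [Zha02] T. Zhang. Covering number bounds of certain regularized linear function classes. J. Mach. Learn. Res., 2002.
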